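\documentclass[a4paper,english,fontsize=10pt,parskip=half,abstracton]{scrartcl}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\cohom}{\operatorname{H}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}

\title{Blocks with dihedral or quaternion hyperfocal subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
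\maketitle
\begin{abstract}\noindent
We extend Erdmann's classification of blocks with dihedral or quaternion defect groups to hyperfocal subalgebras. Let $B$ be a $2$-block with an arbitrary defect group whose hyperfocal subgroup $H$ is dihedral or (generalized) quaternion. We show that in characteristic $2$ the hyperfocal subalgebra of $B$ is derived equivalent to the principal block of $\PSL(2,q)$ or $\SL(2,q)$, and Morita equivalent to one of three algebras depending only on $H$. This determines its decomposition matrix and leaves at most five explicit Cartan matrices for $B$. It also follows that $B$ is $\tau$-tilting finite. The classification of the finite simple groups is not used.
\end{abstract}

\section{Introduction}
Let $(K,R,F)$ be a sufficiently large $2$-modular system with $F$ algebraically closed. We consider a block $B$ of $RG$, where $G$ is a finite group. Let $(D,b_D)$ be a maximal $B$-subpair with fusion system $\mathcal F$. For $Q\le D$ we write $b_Q$ for the block of $F\C_G(Q)$ such that $(Q,b_Q)\le(D,b_D)$. The \emph{hyperfocal subgroup} of $B$ is
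\[H:=\langle [Q,\phi]:Q\le D,\ \phi\in\Aut_{\mathcal F}(Q)\text{ of odd order}\rangle\unlhd D.\]
Let $\widehat A:=iRGi$ be a source algebra belonging to $(D,b_D)$. By Puig~\cite{PuigHyp} it has a $D$-stable unitary subalgebra $\widehat A_1$ such that
\[\widehat A_1\cap Di=Hi\qquad\text{and}\qquad\widehat A=\bigoplus_{uH\in D/H}\widehat A_1u.\]
This is the \emph{hyperfocal subalgebra}. Thus $B$ is Morita equivalent to a crossed product of $\widehat A_1$ with the $2$-group $D/H$.

Erdmann~\cite{Erdmann} described the basic algebras of the blocks with dihedral, semidihedral or quaternion defect groups (see also \cite{Macgregor,EEKLS}). Sambale~\cite{SambaleDirect,SambaleCentral} computed the numerical invariants for the defect groups $D_{2^n}\times C_{2^r}$ and $D_{2^n}\ast C_{2^r}$. These blocks are wild, and yet their invariants follow the pattern of the tame case. The nonnilpotent ones all have a dihedral or quaternion hyperfocal subgroup. Here and below the Klein four-group counts as dihedral.

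In this paper we assume only that $H$ is dihedral or quaternion, and we impose no condition on $D$. Our main result, Theorem~\ref{main}, says that $F\otimes\widehat A_1$ is Morita equivalent to one of the three algebras which Erdmann found for blocks with \emph{defect} group $H$ and three simple modules. For $|H|=4$ the classification is due to Hu, Zhang and Zhou~\cite{HZZ}. The preprint \cite{Normal} realizes hyperfocal subalgebras by normal subgroups, but only at odd primes. The recent proof of Alperin's weight conjecture~\cite{OpenAI} gives $k(B)$ and $l(B)$, but not the Cartan matrix. We do not use it.

Since $\widehat A_1$ is not given as a block of a group, Erdmann's theorems on blocks do not apply to it. Her classification of \emph{algebras} of dihedral and quaternion type does apply once the stable module category is understood. In the dihedral case we construct a stable equivalence with the principal block of $\PSL(2,q)$. The construction adapts Brou\'e's local criterion~\cite{Broue} and Rouquier's gluing method~\cite{Rouquier} to interior algebras. The quaternion case is then reduced to the dihedral case. We do not treat semidihedral hyperfocal subgroups, and we do not determine the parameters of the crossed product.

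\section{Fusion}

\begin{Lemma}\label{fusion}
Let $H$ be dihedral, and let $z$ be an involution in $H\cap\Z(D)$.
\begin{enumerate}[(i)]
\item Every Klein four-group $V\le H$ contains $z$, and its automorphisms of order $3$ lie in $\mathcal F$. In particular all involutions of $H$ are $\mathcal F$-conjugate to $z$.
\item Every morphism in $\C_{\mathcal F}(z)$ is conjugation by an element of $D$. The block $b_Q$ is nilpotent for every elementary abelian subgroup $1\ne Q\le H$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $1\ne\phi\in\Aut_{\mathcal F}(Q)$ have odd order, where $Q\le D$. Since $\phi$ acts trivially on $Q/(Q\cap H)$, it acts nontrivially on $Q\cap H$. Hence $Q\cap H=[Q,\phi]$ is a Klein four-group whose involutions are permuted cyclically by $\phi$. By definition $H$ is generated by these four-groups. If $|H|\ge8$, then $H$ has two classes of four-groups, and each class generates a proper subgroup. So both classes occur, and (i) follows.

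No such $\phi$ fixes $z$. Therefore all automorphism groups in $\C_{\mathcal F}(z)$ are $2$-groups, and $b_{\langle z\rangle}$ is nilpotent. This gives (ii), because each subpair in question contains a conjugate of $(\langle z\rangle,b_{\langle z\rangle})$ as a central subpair.
\end{proof}

\section{Hyperfocal subalgebras}
Unless stated otherwise we now work over $F$. Let $A:=F\otimes\widehat A$. We call a grading $A=\bigoplus_{x\in D/H}A_x$ \emph{admissible} if $ui\in A_{uH}$ for all $u\in D$. Then $A_{uH}=A_1u$. Puig's theorem provides such a grading. In the quaternion case we will pass to Brauer quotients, so we allow an arbitrary admissible grading throughout.

We say that an interior $H$-algebra $\Lambda$ is \emph{of block type} if the following holds:
\begin{enumerate}[(B1)]
\item $\Lambda$ is symmetric.
\item $\Lambda$ has a basis which is permuted by $H\times H$ and on which both factors act freely.
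\item The multiplication $\Lambda\otimes_H\Lambda\to\Lambda$ splits as a map of $\Lambda$-bimodules.
\end{enumerate}
Let $U$ be an $FH$-bimodule and $\phi\colon Q\to H$ a monomorphism with $Q\le H$. We denote by $U(\phi)$ the Brauer quotient with respect to $\Delta(\phi):=\{(\phi(u),u):u\in Q\}$. If $\phi$ is the inclusion, we write $U(Q)$. For involutions $s,t$ we write $U(s,t)$ if $\phi$ is the map $\langle t\rangle\to\langle s\rangle$, and $U(s):=U(s,s)$. The stabilizers in (B2) have the form $\Delta(\phi)$. For bimodules $U$, $U'$ with bases as in (B2) and an involution $z\in\Z(H)$, counting fixed points gives
\begin{equation}\label{tensor}
(U\otimes_QU')(z)\cong\bigoplus_sU(z,s)\otimes_{\C_Q(s)}U'(s,z),
\end{equation}
where $s$ runs through representatives of the classes of involutions in $Q$.

We use the following standard facts (see \cite[Chapters~6 and 8]{Linckelmann}). The source algebra $A$ is an indecomposable $D$-algebra of block type. Its stabilizers $\Delta(\phi)$ come from morphisms $\phi$ in $\mathcal F$. Moreover $\Br_Q(i)\in b_Q$ for $Q\le D$, and $A(D)\cong F\Z(D)$. For Puig's grading the next lemma is essentially known (see \cite{HZZ}).

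\begin{Lemma}\label{blocktype}
The $H$-algebra $A_1$ is indecomposable and of block type, and $A_1(H)\ne0$. It has the same representation type as $FH$.
\end{Lemma}
\begin{proof}
Since $\Br_H(i)\ne0$, we have $A_1(H)\ne0$. The $D$-orbit sums of block idempotents of $A_1$ are central in $A$. So there is only one orbit, and it has length $1$ because $\Br_D(i)\ne0$. Property (B2) passes from $A$ to the direct summand $A_1$.

Let $\xi\in A\otimes_DA$ be the image of $1$ under a splitting of the multiplication. The degree $1$ part of $A\otimes_DA$ is $A_1\otimes_HA_1$. The component of $\xi$ in this degree commutes with $A_1$ and multiplies to $1$. This proves (B3).

Let $\lambda$ be the symmetrizing form of $A$ which gives the coefficient of $1\in G$. For a conjugacy class $L$ of $D/H$ let $\lambda_L$ agree with $\lambda$ on $A_x$ for $x\in L$ and vanish on the other components. This is a trace form. Hence $\lambda_L(a)=\lambda(c_La)$ for some $c_L\in\Z(A)$, and $\sum_Lc_L=1$.

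Let $\Phi$ be the character of the unique projective indecomposable module of $b_D$. For $u\in\Z(D)$ the value $\lambda(ui)$ is the coefficient of $u^{-1}$ in the primitive idempotent $\Br_D(i)$, which is the residue of $\Phi(u)/\lvert\C_G(D)\rvert$. So it is nonzero exactly for $u=1$. Now $A^D=F\Z(D)i+\ker\Br_D$, and every trace form vanishes on $\ker\Br_D$. For $L\ne\{1\}$ we get $\lambda_L(A^D)=0\ne\lambda(A^D)$, so $c_L$ is not a unit. As $\Z(A)$ is local, $c_{\{1\}}$ is a unit. Thus $\lambda_{\{1\}}$ is nondegenerate on $A$ and on $A_1$, and (B1) holds.

Finally, $FH$ is a summand of the bimodule $A_1$, since $A_1(H)\ne0$. Together with (B3) this means that $A_1$ and $FH$ are separably equivalent. Such algebras have the same representation type by \cite{LinckelmannSep}.
\end{proof}

Let $z\in\Z(H)$ be an involution. We call $\Lambda$ \emph{$z$-controlled} if $\Lambda(s,z)\Lambda(z,s)=\Lambda(s)$ for every involution $s\in H$. Equivalently, the identity of $\Lambda(z)$ is a full idempotent in the matrix algebra $\bigoplus_{s,t}\Lambda(s,t)$. This condition is empty if $H$ is quaternion. For dihedral $H$ we remove the source of $b_{\langle z\rangle}$ by Puig's method of tensoring with an endopermutation module.

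\begin{Lemma}\label{untwist}
Let $H$ and $z$ be as in Lemma~\ref{fusion}. Then $A_1$ is Morita equivalent to a $z$-controlled $H$-algebra $\Lambda$ of block type with the following properties:
\begin{enumerate}[(i)]
\item The structural map $FH\to\Lambda(z)$ is an isomorphism.
\item Let $V\le H$ be a Klein four-group and $\alpha\in\Aut(V)$ of order $3$. Then there are an idempotent $j\in\Lambda^V$ and an element $w\in j\Lambda j$ such that $\Br_V(j)=1$, $w^3=j$ and $wv=\alpha(v)w$ for $v\in V$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The algebra $A(z)$ is a source algebra of the nilpotent block $b_{\langle z\rangle}$ with defect group $D$. By \cite{PuigNil} we have $A(z)\cong\End_F(W)\otimes FD$ as interior $D$-algebras, where $W$ is an indecomposable endopermutation module with vertex $D$. In particular $\dim W$ is odd. Since $z$ is central in $A(z)$, it acts trivially on $W$. Hence every elementary abelian subgroup of $H$ acts on $W$ through a group of order at most $2$, and so by permuting a basis.

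Let $S:=\End_F(W^*)$ and $E:=S\otimes A$ with the diagonal interior structure. We grade $E$ by $E_x:=S\otimes A_x$.

\textbf{Step 1:} $E_1$ satisfies (B2).\\
It suffices to show that $S$ is a permutation module for every stabilizer $\Delta(\phi)$ in $A_1$, where $\phi\colon Q\to H$. For elementary abelian $Q$ we have just seen this. Otherwise $z$ is a square in $Q$, and $\phi(z)=z$. Then $\phi$ is conjugation by an element of $D$ by Lemma~\ref{fusion}, and the claim holds because $W$ is an endopermutation $FD$-module.

\textbf{Step 2:} Definition of $\Lambda$.\\
Write $E_1=W^*\otimes Y$, where $Y:=W\otimes A_1$ is the natural $A_1$-$E_1$-bimodule. Then
\[E_1\otimes_HE_1\cong W^*\otimes\bigl(A_1\otimes_H(W\otimes W^*\otimes Y)\bigr),\]
where $H$ acts diagonally on $W\otimes W^*\otimes Y$. Since $F$ is a summand of $W\otimes W^*$ and $Y$ is a summand of $A_1\otimes_HY$, the bimodule $E_1$ is a summand of $E_1\otimes_HE_1$. Being indecomposable, it is a summand of $E_1e\otimes_HE_1$ for some primitive idempotent $e\in E_1^H$. This implies $E_1eE_1=E_1$.

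If $\Br_H(e)=0$, then all stabilizers in $E_1e$, and hence in $E_1e\otimes_HE_1$, have order less than $|H|$. This contradicts $E_1(H)\ne0$. So $\Br_H(e)\ne0$.

The algebra $\Lambda:=eE_1e$ is Morita equivalent to $A_1$ and satisfies (B1) and (B2). It is a summand of the induced bimodule $\Lambda\otimes_HE_1e$, and (B3) follows by adjunction.

\textbf{Step 3:} Proof of (i).\\
The restriction of the unique simple $A(z)$-module $W$ to $A_1(z)$ contains all simple $A_1(z)$-modules. By Clifford theory they form one $D$-orbit, whose length divides $\dim W$. Hence $A_1(z)$ and $E_1(z)$ have only one simple module.

The idempotent $\bar e:=\Br_{\langle z\rangle}(e)$ is primitive in $E_1(z)^H$. It remains primitive in $E(z)^H$, since an $F$-algebra graded by a $2$-group is local as soon as its identity component is local. (The homogeneous nonunits span a nilpotent ideal, and the quotient is a twisted group algebra of a $2$-group.) Now
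\[E(z)\cong\End_F(W^*\otimes W)\otimes FD.\]
Thus $E(H)$ is a matrix algebra over $F\C_D(H)$, and $H$ has only one local point on $E(z)$. So $\bar e$ is conjugate in $E(z)^H$ to the projection onto a trivial summand of $W^*\otimes W$. Consequently $\bar eE(z)\bar e\cong FD$ as interior $H$-algebras, and $\bar e$ has rank $1$ on the module $W^*\otimes W$ of dimension $d:=(\dim W)^2$.

It follows that $E_1(z)$ is the algebra of $d\times d$ matrices over $\Lambda(z)$. Since $\dim E_1(z)=\dim E(z)/|D:H|=d^2|H|$, we obtain $\dim\Lambda(z)=|H|$. As $\Lambda(z)$ is a free $FH$-module, (i) follows.

\textbf{Step 4:} $\Lambda$ is $z$-controlled.\\
Let $\phi\colon Q\to Q'$ be an isomorphism in $\mathcal F$ between nontrivial elementary abelian subgroups of $H$. Let $g\in G$ induce $\phi$ and conjugate $b_Q$ to $b_{Q'}$. Then
\[A(\phi)=\Br_{Q'}(i)\,F\C_G(Q')g\,\Br_Q(i).\]
By Lemma~\ref{fusion} the block $b_{Q'}$ has only one simple module, so its nonzero idempotents are full. This shows $A(\phi)A(\phi^{-1})=A(Q')$. Moreover $S(\phi)=\Hom_F(W^*(Q),W^*(Q'))$ with $W^*(Q)\ne0$. Hence $E(Q)$ has only one simple module, and
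\begin{equation}\label{full}
E(\phi)E(\phi^{-1})=E(Q').
\end{equation}
In particular $E(s,z)E(z,s)=E(s)$ for every involution $s\in H$. The image of $D$ in $E(z)$ contains a homogeneous unit of every degree. Comparing the components of degree $1$ therefore gives $E_1(s,z)E_1(z,s)=E_1(s)$. Since $\bar e$ is full in $E_1(z)$, the same equation holds for $\Lambda$.

\textbf{Step 5:} Proof of (ii).\\
Let $\Gamma:=eEe$. By Step~3 the algebra $\Gamma(V)\cong F\C_D(V)$ is local. Since $\Br_V(e)$ is full in $E(V)$, Eq.~\eqref{full} yields $\Gamma(\alpha)\Gamma(\alpha^{-1})=\Gamma(V)$. So there are homogeneous elements $a\in\Gamma(\alpha)$ and $b\in\Gamma(\alpha^{-1})$ such that $ab$, and hence $ba$, is a unit. Then $a^{|D|^2}$ is invertible and has degree $1$. It lies in $\Lambda(\alpha)$, because $|D|^2\equiv1\pmod 3$.

By (i) we have $\Lambda(V)\cong FV$. Choose a primitive idempotent $j\in\Lambda^V$ with $\Br_V(j)=1$. Lift $a^{|D|^2}$ and its inverse to elements $w,w_0\in j\Lambda j$ which are fixed by $\Delta(\alpha)$ and $\Delta(\alpha^{-1})$ respectively. Then $ww_0$ is a unit in the local algebra $j\Lambda^Vj$, and so is $w^3$. After multiplying $w$ by a cube root of $w^{-3}$ in the commutative local algebra $F[w^3]$, we get $w^3=j$.
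\end{proof}

\section{Stable equivalences}
By a stable equivalence we always mean an equivalence of triangulated categories. It preserves the stable Auslander--Reiten quiver together with the action of $\Omega$. It also preserves the Grothendieck group of the stable category, which is the cokernel of the Cartan matrix.

\begin{Lemma}\label{criterion}
Let $\Lambda$ and $\Lambda'$ be $z$-controlled $H$-algebras of block type. Let $X$ be a bounded complex of $\Lambda$-$\Lambda'$-bimodules whose terms are direct sums of summands of bimodules $\Lambda\otimes_Q\Lambda'$ with $Q\le H$. Suppose that $X(z)$ is homotopy equivalent to a bimodule which induces a Morita equivalence between $\Lambda(z)$ and $\Lambda'(z)$. Then $X$ induces a stable equivalence between $\Lambda$ and $\Lambda'$.
\end{Lemma}
\begin{proof}
We first show that the natural map
\[\Hom_{\Lambda'}(U,U')(z)\to\Hom_{\Lambda'(z)}(U(z),U'(z))\]
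is an isomorphism for all terms $U$, $U'$ of $X$. This depends only on their structure as $F\langle z\rangle$-$\Lambda'$-bimodules. As such, $\Lambda\otimes_Q\Lambda'$ is by (B2) a sum of copies of $F\langle z\rangle\otimes\Lambda'$ and of bimodules ${}_s\Lambda'$ on which $z$ acts as an involution $s\in H$. If $U$ or $U'$ is of the first kind, both sides vanish. For $U={}_s\Lambda'$ and $U'={}_t\Lambda'$ we get the map $\Lambda'(t,s)\to\Hom_{\Lambda'(z)}(\Lambda'(s,z),\Lambda'(t,z))$. It is bijective by Morita theory, since $\Lambda'$ is $z$-controlled.

Let $Y$ be the cone of the map $\Lambda\to\End_{\Lambda'}(X)\cong X\otimes_{\Lambda'}X^*$. Its terms are sums of summands of $\Lambda$ and of bimodules $\Lambda\otimes_Q\Lambda'\otimes_{Q'}\Lambda$. So they have bases as in (B2). By the first paragraph and the hypothesis, $Y(z)$ is a contractible complex of $\Lambda(z)$-bimodules. Now $\bigoplus_{s,t}Y(s,t)$ is a complex of bimodules over $\bigoplus_{s,t}\Lambda(s,t)$, and $\Lambda$ is $z$-controlled. Hence every $Y(s,t)$ is contractible as a complex of $\Lambda(s)$-$\Lambda(t)$-bimodules.

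Let $1\ne P\le H\times H$. Either $P$ meets one of the two factors and $Y(P)=0$, or $P$ has a central involution $(s,t)$ with $s\ne1\ne t$ and $Y(P)=Y(s,t)(P)$. In both cases $Y(P)$ is acyclic.

Remove all contractible summands from the $F[H\times H]$-complex $Y$, and suppose that $P\ne1$ is maximal with $Y(P)\ne0$. Then $Y(P)$ is a bounded acyclic complex of free $F[\N_{H\times H}(P)/P]$-modules, so it splits. Thus some component of the differential between two summands $F[(H\times H)/P]$ of $Y$ is an isomorphism, which is a contradiction. Therefore $Y$ is a perfect complex of $F[H\times H]$-modules.

By (B3), $Y$ is a summand of $\Lambda\otimes_HY\otimes_H\Lambda$, and so it is a perfect complex of $\Lambda$-bimodules. The same argument applies to $\Lambda'\to X^*\otimes_\Lambda X$. Hence $X$ and $X^*$ induce mutually inverse equivalences between the bounded derived categories modulo perfect complexes. These are the stable categories.
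\end{proof}

\begin{Proposition}\label{dihedral}
If $H$ is dihedral, then $A_1$ is stably equivalent to the principal block of $F\PSL(2,q)$, where $(q+1)_2=|H|$.
\end{Proposition}
\begin{proof}
This principal block has $H$ as its defect group and as its hyperfocal subgroup. So it suffices to show that any two algebras $\Lambda$ and $\Lambda'$ as in Lemma~\ref{untwist} are stably equivalent. Let $M:=\Lambda\otimes_H\Lambda'$. By \eqref{tensor},
\[M(z)=FH\oplus T,\qquad T:=\bigoplus_{s\ne z}\Lambda(z,s)\otimes_{\langle s,z\rangle}\Lambda'(s,z),\]
where $s$ runs through representatives of the $H$-classes of involutions different from $z$. We are going to cancel $T$.

For each four-group $V=\langle s,z\rangle$ occurring here we fix $\alpha$ and choose $j,w\in\Lambda$ and $j',w'\in\Lambda'$ as in Lemma~\ref{untwist}(ii). Let $N_V:=\Lambda j\otimes_Vj'\Lambda'$. Then
\[N_V(z)=\bigoplus_{1\ne t\in V}T_t,\qquad T_t:=\Lambda(z,t)j\otimes_Vj'\Lambda'(t,z).\]
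The bimodule automorphism $a\otimes b\mapsto aw\otimes w'^2b$ of $N_V$ has order $3$ and permutes the three summands $T_t$ cyclically. Hence $N_V$ is the sum of three eigenspaces, each with Brauer quotient isomorphic to $T_z$. The images of $j$ and $j'$ in the local algebra $FH$ equal $1$. So $T_z\cong FH\otimes_VFH$ is a transitive permutation module, and therefore indecomposable.

Next consider the permutation $F[H\times V]$-module $\Lambda(z,s)(1-j)$. Its stabilizers contain $(z,s)$. None of them has order $4$, because $\Br_V(1-j)=0$. The analogous statement holds for $(1-j')\Lambda'(s,z)$. It follows that
\[T=\bigoplus_{s\ne z}T_s\oplus T',\]
where all stabilizers in $T'$ equal $\langle(z,z)\rangle$. In other words $T'\cong(FH\otimes_{\langle z\rangle}FH)^r$ for some $r\ge0$. Let $N_0:=\Lambda\otimes_{\langle z\rangle}\Lambda'$. Then $N_0(z)\cong FH\otimes_{\langle z\rangle}FH$ is indecomposable. By lifting generators of $T'$ to $(z,z)$-fixed elements of $M$ we get a map $N_0^r\to M$ which induces an isomorphism $N_0^r(z)\to T'$.

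Together with the natural maps $N_V\to M$ this defines a bimodule map
\[N:=N_0^r\oplus\bigoplus_VN_V\to M\]
for which the composition $N(z)\to M(z)\to T$ is split surjective. We have written $N$ as a direct sum of bimodules with indecomposable Brauer quotients. By the exchange property in the Krull--Schmidt theorem, there is a partial sum $N'$ such that $N'(z)\to T$ is an isomorphism. For the two-term complex $X:=(N'\to M)$ the complex $X(z)$ is then homotopy equivalent to the bimodule $FH$. Now Lemma~\ref{criterion} applies.
\end{proof}

The second part of the next proof is a transfer argument as in \cite{LinckelmannTransfer}.

\begin{Proposition}\label{quaternion}
Let $H$ be quaternion with involution $z$. Then $A_1$ is stably equivalent to $A_1(z)$, and $\Omega^4(M)\cong M$ for every indecomposable nonprojective $A_1$-module $M$.
\end{Proposition}
\begin{proof}
Since $H$ is strongly closed, every automorphism in $\mathcal F$ of a centric subgroup fixes $z$. So $\C_{\mathcal F}(z)=\mathcal F$ by Alperin's fusion theorem. Hence $A(z)$ is a source algebra of a block with fusion system $\mathcal F$, and it inherits an admissible grading. By Lemma~\ref{blocktype} both $\Lambda:=A_1$ and $\Lambda':=A_1(z)$ are of block type.

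Eq.~\eqref{tensor} gives $(\Lambda\otimes_H\Lambda')(z)=\Lambda'\otimes_H\Lambda'$. The induced homomorphism between the algebras of bimodule endomorphisms can be identified with the map $(\Lambda\otimes_H\Lambda')^H\to(\Lambda'\otimes_H\Lambda')^H$. It is surjective, since these are permutation modules. By (B3) and lifting of idempotents, $\Lambda\otimes_H\Lambda'$ has a summand $X$ with $X(z)\cong\Lambda'$. The first claim follows from Lemma~\ref{criterion}.

Let $\zeta\in\cohom^4(H,\mathbb F_2)$ be the periodicity class. For $1\ne Q\le H$ it restricts to the only nonzero element of $\cohom^4(Q,\mathbb F_2)$. So it is stable under all isomorphisms between subgroups of $H$. Multiplication by $\zeta$ defines natural morphisms $\zeta_U\colon U\to U[4]$ with perfect cones in the derived category of $FH$. By (B2), the endofunctor $\Lambda\otimes_H-$ of this category is a sum of compositions of restrictions, isomorphisms and inductions. Hence $\Lambda\otimes_H\zeta_U=\zeta_{\Lambda\otimes_HU}$ over $FH$.

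By (B3) the multiplication $\mu\colon\Lambda\otimes_HM\to M$ has a $\Lambda$-linear section $\iota$. The morphism
\[f:=\mu[4]\circ(\Lambda\otimes_H\zeta_M)\circ\iota\colon M\to M[4]\]
restricts to $\zeta_M$ over $FH$. So its cone is perfect over $FH$, and by (B3) also over $\Lambda$. Thus $f$ is an isomorphism in the stable category.
\end{proof}

\section{The Morita equivalence classes}
We put $\varepsilon:=1$ if $H$ is dihedral and $\varepsilon:=2$ if $H$ is quaternion. We define $m$ by $|H|=4\varepsilon m$. The names of the algebras are those of \cite{Erdmann}, with the parameters written as in \cite{EEKLS}.

\begin{Theorem}\label{main}
Let $B$ be a $2$-block whose hyperfocal subgroup $H$ is dihedral or quaternion. Then for every admissible grading, and in particular for the hyperfocal subalgebra, $A_1$ is Morita equivalent to one of the following algebras:
\[\begin{array}{c|c|c|c}
\text{type}&\mathcal A&\mathcal B\ (m\ge2)&\mathcal K\\\hline
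&&&\\[-3mm]
H\text{ dihedral}&D(3\mathcal A)_1^m&D(3\mathcal B)_1^{1,m}&D(3\mathcal K)^{1,1,m}\\[1mm]
H\text{ quaternion}&Q(3\mathcal A)_2^{2m}&Q(3\mathcal B)^{2,2m}&Q(3\mathcal K)^{2,2,2m}\\[2mm]
C&\begin{pmatrix}4m&2m&2m\\2m&m+1&m\\2m&m&m+1\end{pmatrix}
&\begin{pmatrix}4&2&2\\2&m+1&1\\2&1&2\end{pmatrix}
&\begin{pmatrix}2&1&1\\1&m+1&m\\1&m&m+1\end{pmatrix}
\end{array}\]
The Cartan matrix of $A_1$ is $\varepsilon C$. Moreover, $A_1$ is derived equivalent to the principal block of $F\PSL(2,q)$ if $H$ is dihedral, and of $F\SL(2,q)$ if $H$ is quaternion, where $(q+1)_2=4m$.
\end{Theorem}
\begin{proof}
For positive integers $a,b,c$ consider the matrices
\[C_1(a,b,c):=\begin{pmatrix}b+c&b&c\\b&a+b&a\\c&a&a+c\end{pmatrix},\qquad
C_2(a,b,c):=\begin{pmatrix}4a&2a&2a\\2a&a+b&a\\2a&a&a+c\end{pmatrix}.\]
Both have determinant $4abc$, and their rank modulo $2$ is at most the number of odd parameters. So if the cokernel of one of them is cyclic of order $4m$, then $(a,b,c)$ is a permutation of $(m,1,1)$.

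\textbf{Dihedral case:}\\
The principal block in Proposition~\ref{dihedral} is Morita equivalent to the special biserial algebra $D(3\mathcal K)^{1,1,m}$. Its Cartan matrix has cyclic cokernel of order $4m$. Its stable Auslander--Reiten quiver has two $3$-tubes, and both are $\Omega$-stable. By Proposition~\ref{dihedral} these two properties hold for $A_1$ too.

Recall that a tame indecomposable symmetric algebra is of dihedral type if its Cartan matrix is nonsingular and its stable Auslander--Reiten quiver consists of $1$-tubes, at most two $3$-tubes and nonperiodic components of tree class $A_\infty^\infty$ or $\widetilde A_{1,2}$. Hence $A_1$ is of dihedral type by Lemma~\ref{blocktype} and Proposition~\ref{dihedral}. It has three simple modules, since a stable equivalence with a special biserial algebra preserves the number of nonprojective simple modules \cite{AZ}.

The basic algebras of dihedral type with three simple modules are special biserial \cite[Chapter~VI and Tables]{Erdmann}. So $A_1$ is Morita equivalent to a Brauer graph algebra with three edges (see \cite{Schroll}). The exceptional tubes of such an algebra come from the faces of the graph \cite{Duffield}. A face of odd perimeter $r$ gives one tube of rank $r$. A face of even perimeter $r$ gives two tubes of rank $r/2$, which are interchanged by $\Omega$. Thus our graph has two faces, both of perimeter $3$.

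The graph has at least three vertices, because the Cartan matrix is nonsingular. By Euler's formula it is planar with exactly three vertices. So it is either a triangle, or a loop with one pendant edge on each side. The Cartan matrix is $C_1(a,b,c)$ or $C_2(a,b,c)$ respectively, where $a,b,c$ are the multiplicities of the vertices. By the first paragraph they are $m,1,1$ in some order. The triangle gives type $\mathcal K$. The second graph gives type $\mathcal A$ if the loop is attached to a vertex of multiplicity $m$, and type $\mathcal B$ otherwise.

\textbf{Quaternion case:}\\
Let $z$ be the involution of $H$. The block $b_{\langle z\rangle}$ dominates a block of $\C_G(z)/\langle z\rangle$ with fusion system $\mathcal F/\langle z\rangle$. Its hyperfocal subgroup $H/\langle z\rangle$ is dihedral of order $4m$. Source algebras pass to quotients by central $2$-subgroups \cite{PuigCentral}. So $A(z)/(z-1)A(z)$ is a source algebra of this block, and it inherits an admissible grading.

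By the dihedral case, $A_1(z)/(z-1)A_1(z)$ has three simple modules, and its Cartan matrix has elementary divisors $1,1,4m$. Since $A_1(z)$ is free over the central subalgebra $F\langle z\rangle$, its Cartan matrix is twice this matrix. By Proposition~\ref{quaternion}, the cokernel of the Cartan matrix of $A_1$ is
\[\mathbb Z/2\times\mathbb Z/2\times\mathbb Z/8m.\]

A tame indecomposable symmetric algebra is of quaternion type if its Cartan matrix is nonsingular and all its indecomposable nonprojective modules have $\Omega$-period dividing $4$. By Lemma~\ref{blocktype} and Proposition~\ref{quaternion} this holds for $A_1$. Such an algebra has at most three simple modules \cite[Chapter~VII]{Erdmann}. In view of the cokernel, $A_1$ has exactly three simple modules and all its Cartan invariants are even.

Erdmann's tables contain six families with three simple modules. The algebras $Q(3\mathcal A)_1$ and $Q(3\mathcal C)$ have an odd Cartan invariant. The algebras $Q(3\mathcal K)$ have Cartan matrix $C_1(a,b,c)$. The algebras $Q(3\mathcal A)_2$, $Q(3\mathcal B)$ and $Q(3\mathcal D)$ have Cartan matrix $C_2(a,b,c)$, where respectively two, one or none of $b,c$ equal $2$. In these four families the algebra is determined by $a,b,c$. For $A_1$ the numbers $a,b,c$ are even, and half the Cartan matrix has cyclic cokernel of order $4m$. Thus $(a,b,c)$ is a permutation of $(2m,2,2)$, and we obtain the three stated algebras.

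In each row of the table the algebras are derived equivalent by \cite{Holm}. Type $\mathcal K$ is the basic algebra of the stated principal block.
\end{proof}

We add some remarks. For $m=1$ the dihedral case recovers, over $F$, the classification in \cite{HZZ}. The types $\mathcal A$ and $\mathcal K$ occur for every $m$, as one sees from $\PSL(2,q)$ and $\SL(2,q)$ with $q\equiv\pm1\pmod4$. Type $\mathcal B$ occurs for $m=2$ in $A_7$ and its double cover. For $m>2$ and $D=H$ it was excluded in \cite{Macgregor} by means of the classification of the finite simple groups. We do not know whether it can occur for $m>2$ and $D\ne H$.

\section{Cartan matrices and decomposition numbers}

\begin{Theorem}\label{cartan}
Let $B$, $m$ and $C$ be as in Theorem~\ref{main}. Then one of the following holds:
\begin{enumerate}[(i)]
\item $l(B)=3$, and the Cartan matrix of $B$ is $\dfrac{|D|}{4m}\,C$.
\item $l(B)=2$, the type is $\mathcal A$ or $\mathcal K$, and the Cartan matrix of $B$ is respectively
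\[\frac{|D|}{8m}\begin{pmatrix}8m&4m\\4m&2m+1\end{pmatrix}\qquad\text{or}\qquad\frac{|D|}{8m}\begin{pmatrix}4&2\\2&2m+1\end{pmatrix}.\]
\end{enumerate}
In particular no Cartan invariant of $B$ exceeds $|D|$.
\end{Theorem}
\begin{proof}
Since $D/H$ is a $2$-group, the simple $A$-modules correspond to the $D$-orbits of simple $A_1$-modules. The module $\widetilde S$ belonging to the orbit of $S$ restricts to the sum of this orbit. Its projective cover is induced from the projective cover of $S$. Hence
\[c_{\widetilde S\widetilde T}=\sum_{x\in D/H}c_{{}^xS,T}.\]
Note that $\varepsilon|D:H|=|D|/4m$. If $D$ fixes all three simple $A_1$-modules, we get (i). Otherwise $D$ interchanges two of them and preserves $C$. This is impossible in type $\mathcal B$, where the diagonal entries of $C$ are distinct. In the other types we may assume that the second and third module are interchanged, and we get (ii).
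\end{proof}

These are the actual Cartan matrices, not only their classes up to basic sets. For $D\cong D_{2^n}\ast C_{2^r}$ with $r\ge2$, the cases (aa) and (ab) of \cite{SambaleCentral} have $H\cong Q_{2^n}$ and $H\cong Q_{2^{n-1}}$. They fall under (i) and (ii) respectively, each time with scalar factor $2^r$.

Now we return to characteristic $0$.

\begin{Theorem}\label{decomposition}
In the situation of Theorem~\ref{main} the hyperfocal subalgebra $\widehat A_1$ has $|H|/4+3$ irreducible characters if $H$ is dihedral, and $|H|/4+5$ if $H$ is quaternion. Its decomposition matrix has the following rows:
\[\begin{array}{c|c|c|c}
\text{type}&\text{once each}&|H|/4-1\text{ times}&\text{once each if $H$ is quaternion}\\\hline
\mathcal A&(1,0,0),\ (1,1,0),\ (1,0,1),\ (1,1,1)&(2,1,1)&(0,1,0),\ (0,0,1)\\
\mathcal B&(1,0,0),\ (1,1,0),\ (1,0,1),\ (1,1,1)&(0,1,0)&(2,1,1),\ (0,0,1)\\
\mathcal K&(1,0,0),\ (0,1,0),\ (0,0,1),\ (1,1,1)&(0,1,1)&(1,1,0),\ (1,0,1)
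\end{array}\]
\end{Theorem}
\begin{proof}
The proofs of (B2) and (B3) in Lemma~\ref{blocktype} work over $R$ as well. In particular $K\otimes\widehat A_1$ is semisimple. Let $\sum_\nu x_\nu\otimes y_\nu$ be the image of $1$ under the splitting in (B3). Then $t\mapsto\sum_\nu x_\nu ty_\nu$ maps $\widehat A_1^H$ onto $\Z(\widehat A_1)$ and $A_1^H$ onto $\Z(A_1)$. By (B2) the reduction $\widehat A_1^H\to A_1^H$ is surjective. Hence the number of irreducible characters equals $\dim\Z(A_1)$. By the derived equivalence in Theorem~\ref{main}, this is $m+3$ or $2m+5$ respectively.

One checks that each matrix $Q$ in the table satisfies $Q^{\mathrm T}Q=\varepsilon C$. It remains to show that an integral solution of this equation with the given number of rows, all nonzero, is unique up to the order and the signs of the rows. In each type $C$ is integrally equivalent to
\[C_0:=\begin{pmatrix}m+1&1&1\\1&2&0\\1&0&2\end{pmatrix}.\]
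Suitable bases are $(e_2,e_2-e_3,e_2+e_3-e_1)$, $(e_2,e_3,e_1-e_3)$ and $(e_2,e_1,e_2-e_3)$ respectively. So we may replace $C$ by $C_0$.

Consider the positive definite form $f(x):=x_1^2+x_2^2+x_3^2-x_1x_2-x_1x_3$ of Dynkin type $A_3$. The sum of its values on the rows of a solution is $\varepsilon(m+3)$. Up to sign there are six vectors $x$ with $f(x)=1$. They satisfy $x_2x_3\ge0$, and the six matrices $x^{\mathrm T}x$ are linearly independent.

If $\varepsilon=1$, every row has $f=1$, and the multiplicities of the rows are determined. If $\varepsilon=2$, exactly one row has $f=2$ and the others have $f=1$. Up to sign this row is $(0,1,1)$, $(2,1,1)$ or $(0,1,-1)$. Only the last vector is possible, since the second and third column are orthogonal. Again the remaining multiplicities are determined.
\end{proof}

\section{$\tau$-tilting finiteness}
A finite-dimensional algebra is $\tau$-tilting finite if and only if its module category has only finitely many torsion classes, or equivalently only finitely many bricks \cite{DIJ}. Hiramae and Kozakai~\cite{HK} related this property for group algebras to the hyperfocal subgroup. The following proof carries the method of Koshio and Kozakai~\cite{KK} from normal subgroups over to hyperfocal subalgebras.

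\begin{Theorem}
Every $2$-block of $FG$ with dihedral or quaternion hyperfocal subgroup is $\tau$-tilting finite.
\end{Theorem}
\begin{proof}
Let $\mathcal T$ be a torsion class of $A$-modules. Since induction is exact, the $A_1$-modules $N$ with $A\otimes_{A_1}N\in\mathcal T$ form a torsion class $\mathcal T_1$. For an $A$-module $M$ we have $A\otimes_{A_1}M\cong F[D/H]\otimes M$, where $A$ acts diagonally by means of the grading. This module has a filtration by copies of $M$, because $D/H$ is a $2$-group. Hence $M\in\mathcal T$ if and only if its restriction lies in $\mathcal T_1$. So $\mathcal T$ is determined by $\mathcal T_1$. The algebras in Theorem~\ref{main} are $\tau$-tilting finite by \cite{EJR}, and the claim follows.
\end{proof}

\end{document}
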